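\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\epsilon}
\newcommand{\Implications}{\textsc{Implications}}

\title{Sparse Constraints Are Free:\\ Small Satisfying Assignments without Hardness Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time $f(k)n^{g(k)}$ needed to satisfy a Boolean formula over a fixed constraint family by an assignment with exactly $k$ ones. K\"unnemann and Marx (CCC 2020) sorted all families into four regimes under hypotheses on clique and hyperclique detection. The hyperclique hypothesis has since been refuted. We prove three unconditional results, governed by the largest $d$ for which the family can express the $d$-ary NAND.
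\begin{enumerate}
\item If even the binary NAND cannot be expressed, then $g(k)=O(\sqrt k/(\log k)^{\delta})$ for some $\delta>0$. This improves on $4\sqrt k$ and rules out the $\Omega(\sqrt k)$ lower bound that K\"unnemann and Marx asked about.
\item Otherwise, $g(k)\le\eps k+O(1)$ is achievable for every $\eps>0$ if and only if it is achievable for cliques in $d$-uniform hypergraphs.
\item For families of clauses, counting the solutions has exactly the same leading exponent as counting cliques in $d$-uniform hypergraphs, whatever that exponent is.
\end{enumerate}
The proofs combine two tools. A sparsification lemma shows that, after few variables are guessed, only linearly many dependencies between the ones of a solution matter. A splitting theorem, based on the mechanism behind the recent subexponential algorithms for 3-SAT, removes linearly many constraints from any surrounding counting problem at arbitrarily small cost in the exponent.
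\end{abstract}

\section{Introduction}

Exhaustive search finds a solution of size $k$ among $n$ candidates in time about $n^k$. Boolean constraint satisfaction is a class of problems in which one can hope to say exactly how much of this exponent can be saved. For a finite family $\F$ of Boolean functions, the problem $\SAT(\F)$ asks whether a conjunction of constraints from $\F$ has a satisfying assignment with exactly $k$ ones. Examples are independent set in graphs and hypergraphs, and \Implications, the problem of finding a closed set of size $k$ in a directed graph.

Marx~\cite{Marx05} determined the fixed-parameter tractable families. K\"unnemann and Marx~\cite{KM20} refined this to four regimes for the exponent $g(k)$: constant, between $\Omega(\sqrt[3]k)$ and $4\sqrt k$, about $\omega k/3$, and about $k$. Their main open problem was whether the second regime has exponent $O(\sqrt[3]k)$ or requires $\Omega(\sqrt k)$.

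The assumptions behind these regimes have not held up. The hyperclique hypothesis is false~\cite{ALPPW26,CIMY26,Fischer26}. Refutations have also been announced for the Exponential Time Hypothesis~\cite{Anthropic26,OpenAI26} and for the clique hypothesis (see the references in~\cite{AMN26}). It is therefore natural to ask for a classification by \emph{equivalences}, which stays valid however far the algorithms for cliques improve. The reduction of~\cite{KM20} does not provide one. It transfers a $d$-uniform hyperclique algorithm to $\SAT(\F)$ only down to the exponent $\frac d{d+1}k$. Even an $n^{o(k)}$-time clique algorithm would leave it at $n^{2k/3}$.

\subsection{Our Results}

\begin{problem}
An instance of $\SAT(\F)$ consists of an integer $k$ and a conjunction $\phi$ of constraints from $\F$ on $n$ variables, where a constraint may repeat variables. The task is to decide whether $\phi$ has a satisfying assignment with exactly $k$ ones. The problem $\#\SAT(\F)$ asks for their number.
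\end{problem}

As in~\cite{KM20}, $\F$ \emph{represents} a function if this function arises from a member of $\F$ by identifying arguments and substituting constants. Let $\NAND_d(y_1,\dots,y_d)=\neg(y_1\wedge\dots\wedge y_d)$.

\begin{defn}
The \emph{order} of $\F$ is the largest $d\ge2$ such that $\F$ represents $\NAND_d$, and it is $1$ if there is no such $d$. A family of order $d$ is \emph{clausal} if each member is a conjunction of clauses with at most $d$ negative literals each.
\end{defn}

Every family of single clauses is clausal, and so is every dual-Horn family.

The \emph{rate} $\gamma(\Pi)$ of a problem $\Pi$ is the infimum of all $\gamma\ge0$ such that $\Pi$ can be solved in time $f(k)n^{\gamma k+c}$ for some computable $f$ and some constant $c$. For $d\ge2$, let $\gamma_d$ and $\gamma^\#_d$ be the rates of detecting and of counting $k$-cliques in $d$-uniform hypergraphs. Put $\gamma_1^\#=0$.

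\begin{thm}\label{thm:main}
Let $\F$ be a finite constraint family of order $d$.
\begin{enumerate}
\item \textbf{\textup{[Subexponential regime]}} If $d=1$, then $\SAT(\F)$ can be solved in time
\[f(k)\,n^{O(\sqrt k/(\log k)^\delta)+c_\F}\]
for $k\ge2$, where $\delta>0$ is an absolute constant.
\item \textbf{\textup{[Hyperclique regimes]}} If $d\ge2$, then there is $\delta_\F>0$ such that
\[\gamma_d\le\gamma(\SAT(\F))\le 4\gamma_d^{\,\delta_\F}.\]
In particular, $\SAT(\F)$ has rate zero if and only if $\gamma_d=0$.
\item \textbf{\textup{[Exact rate]}} If $\F$ is clausal, then $\gamma(\#\SAT(\F))=\gamma_d^\#$.
\end{enumerate}
\end{thm}

All algorithms and reductions are deterministic. None of the statements depends on a hardness hypothesis or on the announced refutations.

\paragraph{Examples.}
By the first part, \Implications, and hence \textsc{SubsetSum} with precedence constraints and target $k$, can be solved in time $f(k)n^{o(\sqrt k)}$.

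For the third part, take 3-CNF formulas in which no clause has three negative literals. These include rules $x\wedge y\Rightarrow z$, each of which ties three variables together. Still, counting their weight-$k$ solutions has precisely the rate of counting cliques in graphs, and every improvement of that rate carries over in full. The weight-$k$ solutions of dual-Horn formulas of bounded width can be counted in time $f(k)n^{\eps k+O(1)}$ for every $\eps>0$.

\paragraph{Limits of the results.}
We do not determine the polynomial order of $g(k)$ in the subexponential regime, since our saving there is polylogarithmic. The exact rate is proved only for counting and only for clausal families. For decision with a clausal family of order $d\ge2$, we obtain a rate between $\gamma_d$ and $\gamma_d^\#$.

\subsection{Technical Overview}

We view the ones of a solution as $k$ unknowns, each ranging over $n$ values. A system of constraints on these unknowns is \emph{sparse} if it has bounded arity and bounded degree.

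\textbf{Splitting sparse systems.}
A sparse system can be an expander, so no partition of the unknowns into small blocks need keep most constraints inside blocks. We show that its indicator function is nevertheless a linear combination of about $n^{\eps k}$ functions, each of which factors over \emph{some} partition into small blocks. This is an identity of functions, so we can multiply it by further, dense constraints. In every term, the sparse system has then turned into vertex weights of a hyperclique instance.

\textbf{Subexponential regime.}
The algorithm of~\cite{KM20} branches on vertices whose descendants weigh about $\sqrt k$, and it finishes with a gcd test. We branch only at weight $\lambda\sqrt k$ for a growing $\lambda$. The gcd test still works if there are many light sinks. If all sinks are heavy, an exchange argument yields a solution generated by $\lambda^{O(1)}\sqrt k$ vertices, each with few sinks below it. After we guess the most popular heavy vertices, the overlaps between the generators form a sparse system.

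\textbf{Hyperclique regimes.}
A subset of a solution may violate a constraint. It then determines a further element of the solution, up to boundedly many choices. There can be polynomially many such dependencies in $k$. A greedy argument finds $O(\eps k)$ positions such that, once these are guessed, each other position has all its small minimal dependencies inside a set of bounded size. Avoiding $\NAND_{d+1}$ then implies that it suffices to test unions of $d$ small clusters. For clausal families the dense tests involve only $d$ single unknowns. The splitting theorem removes the rest, so the rate is preserved exactly.

\subsection{Related work}

The manuscripts~\cite{Anthropic26,OpenAI26} announce subexponential algorithms for sparse Boolean CSPs; see \cite[Theorem~2.2]{KKN26} for a precise statement. Alman et al.~\cite{ALPPW26} point out that the algorithm of~\cite{OpenAI26}, like their own, rests on a decomposition of the identity matrix. We know the two manuscripts only through such accounts. Our Lemma~\ref{lem:matrix} is a decomposition of this kind and may well coincide with theirs. We claim no novelty for that mechanism or for the fast evaluation of sparse systems on their own (Corollary~\ref{cor:sparse}). We give a full proof because we need large domains and an identity that can be combined with dense constraints. Obtaining low rank by interpolating on the middle layers of the cube goes back to Alman and Williams~\cite{AW17}.

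Kundu et al.~\cite{KPSXZ26} and Koana, Kumabe and Nederlof~\cite{KKN26} use the new SAT algorithms to obtain running times $2^{o(k)}n^{O(1)}$ and $2^{o(n)}$. Our concern is instead the exponent of $n$ for W[1]-hard problems. Fritsch et al.~\cite{FKRS26} refine~\cite{KM20} by the number of constraints in the input, which is a different notion of sparsity. Larger domains were classified by Bulatov and Marx~\cite{BM14}.

Lemma~\ref{lem:frob} relaxes the Frobenius criterion of~\cite{KM20}, with essentially the same proof. Section~\ref{sec:general} extends their observation that a violated constraint reveals a further variable, and their closure argument for families of order one. Lemma~\ref{lem:sparsify} is in the spirit of the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ01}.

\subsection{Open Problems}

Can \Implications{} be solved with exponent $k^{1/2-\eps}$? Does the exact rate hold for all families? A test case is the constraint on two triples which forbids exactly two ones in either triple, and also forbids six ones. It has order two, but its conflicts are between triples that may overlap. Finally, is $\gamma_d=\gamma_d^\#$? This would make the rate of the decision problem exact for clausal families.

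\section{Preliminaries}

We identify an assignment with its set of ones, and we let $r$ be the maximum arity in $\F$. For a tuple $x$ and an index set $I$, we write $x_I$ for the subtuple, and also for the set of its entries. A bracket $[\,\cdot\,]$ around a statement is its truth value. The letter $f$ denotes computable functions that may change from line to line and may depend on fixed parameters. We absorb powers of $\log n$ using $(\log n)^{f(k)}\le f'(k)\,n$.

In a directed graph, $D(v)$ is the set of vertices reachable from $v$, including $v$, and $D(T)=\bigcup_{v\in T}D(v)$. A set $X$ is \emph{closed} if $D(X)=X$. In \textsc{Weighted DAG Implications} we are given a DAG with positive integer vertex weights $w$, and we ask for a closed set of weight exactly $k$.

We use the following results of~\cite{KM20}.
\begin{itemize}
\item[(K1)] \textsc{Weighted DAG Implications} can be solved in time $f(k)n^{4\sqrt k}$ (Theorem~3.4).
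\item[(K2)] If it can be solved in time $T(n,k)$ for all targets up to $k$, then $\SAT(\F)$ can be solved in time $f(k)(T(n,k)+n^{c_\F})\log n$ for every $\F$ of order one (Section~3 and Theorem~4.1).
\item[(K3)] If $\F$ represents $\NAND_d$ with $d\ge2$, then $k$-clique in $d$-uniform hypergraphs reduces in polynomial time to $\SAT(\F)$ with $n+O(k)$ variables and parameter $k+O(1)$ (Section~6).
\end{itemize}
We also use color coding~\cite{AYZ95}. In time $f(k)n\log n$ one can construct $f(k)\log n$ maps $[n]\to[k]$ such that every set of at most $k$ elements is mapped injectively by one of them.

A system with $t\ge d\ge2$ unknowns, domain size $N$ and constraints of arity at most $d$ is a $t$-clique instance on $tN$ vertices. The vertices are the pairs (unknown, value). A $d$-set is an edge if its unknowns are distinct and it satisfies all constraints on them. Solutions and $t$-cliques are in bijection.

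\section{Splitting Sparse Systems}\label{sec:split}

\begin{defn}
A system of $0/1$-valued constraints on $k$ unknowns over $[n]$, given by tables, is \emph{$\Delta$-sparse} if it has at most $k$ constraints, each constraint involves at most $\Delta$ unknowns, and each unknown occurs in at most $\Delta$ constraints.
\end{defn}

\begin{thm}\label{thm:split}
For every $\Delta\ge2$ and $0<\eps\le1/2$ there are integers $q\ge1/\eps$ and $m$, with $\Delta\le m\le2^{(\Delta/\eps)^{O(1)}}$, such that the following holds. Given a $\Delta$-sparse system $(g_e)$, we can compute in time $f(k,m)\,n^{\eps k+m}$ an identity
\begin{equation}\label{eq:split}
\prod_e g_e(x)=\sum_\tau c_\tau\prod_{B\in\mathcal P_\tau}h_{\tau,B}(x_B)\qquad\text{for all }x\in[n]^k .
\end{equation}
Here $c_\tau\in\mathbb Q$, each $\mathcal P_\tau$ partitions $[k]$ into $q$ possibly empty blocks of size at most $(k+m)/q$, and the $h_{\tau,B}$ are tables of integers. All numbers have $f(k,m)(\log n)^{O(1)}$ bits.
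\end{thm}

Let $q$ be a power of two, to be chosen at the end, and put
\[s=q^9,\qquad R=q^6,\qquad U=\mathbb F_q^{\,s},\qquad m=|U|.\]
We call the elements of $U$ \emph{nodes}. For $j\in[s]$, the \emph{$j$-blocks} are the $q$ sets $\{u\in U:u_j=c\}$. Constants hidden in $O(\cdot)$ in this section are absolute.

\begin{lem}\label{lem:matrix}
For every $z\in U$, the permutation matrix $M_z$ of $u\mapsto u+z$ can be written over $\mathbb Q$ as $S+L$, where $L$ has rank at most $m/q^3$, and $S_{uv}=0$ whenever $u$ and $v$ differ in more than $R$ coordinates.
\end{lem}
\begin{proof}
Let $X_j$ be the permutation matrix that adds $z_j$ to coordinate $j$, and let $H=\sum_jX_j$. Then $M_z=\prod_jX_j$. Every character of $U$ is an eigenvector of each $X_j$, with eigenvalue $\pm1$. If $\nu$ of these eigenvalues are $-1$, then $M_z$ has eigenvalue $(-1)^\nu$ and $H$ has eigenvalue $s-2\nu$.

For a uniformly random character, $\nu$ is binomial with success probability $1/2$ and at most $s$ trials. By Chebyshev's inequality, it is within $R/2$ of its mean except with probability at most $s/R^2=q^{-3}$. Choose a rational polynomial $p$ of degree at most $R$ with $p(s-2\nu)=(-1)^\nu$ for the at most $R+1$ integers $\nu$ in this range. Put $S=p(H)$. Then $M_z-S$ annihilates all but $m/q^3$ characters. Each $X_j$ changes at most one coordinate, so $S$ has the stated support.
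\end{proof}

Now place $\mu$ \emph{wires} from $u$ to $v$ for every ordered pair of nodes, including $u=v$. There are $W=\mu m^2$ wires in total. A wire $e$ has a variable $\alpha_e$ located at its tail and a variable $\beta_e$ located at its head. We work in the commutative algebra
\[\mathcal A=\mathbb Q[\alpha,\beta]\big/(\alpha_e^2,\beta_e^2:e\text{ a wire}),\qquad\text{and put}\quad\Omega=\prod_e(1+\alpha_e\beta_e).\]
An element of $\mathcal A$ is \emph{$j$-split} if it is a product of $q$ factors, one for each $j$-block, each involving only variables located in that block. It is \emph{split} if it is $j$-split for some $j$. A product of $j$-split elements is $j$-split. Each block holds $2W/q$ variables, so a factor can be stored as a table of $2^{2W/q}$ coefficients.

\begin{lem}\label{lem:wires}
In time $f(q)(W+1)^{O(s)}2^{O(W/q)}$ we can write $\Omega$ as a rational linear combination of split elements with integer factors. All numbers have $f(q)W^{O(1)}$ bits.
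\end{lem}
\begin{proof}
Partition the wires into $\mu m$ groups, each containing one wire $u\to u+z$ for every node $u$, with $z$ fixed within the group. Since $(\alpha_e\beta_e)^2=0$, we have $\Omega=\exp(\sum_e\alpha_e\beta_e)$, where the exponential series is finite. Applying Lemma~\ref{lem:matrix} to every group gives
\[\Omega=\exp(\alpha^{\mathsf T}S\beta)\cdot\exp(\alpha^{\mathsf T}L\beta).\]
Here $S$ and $L$ are $W\times W$ matrices, $L$ has rank $\rho\le W/q^3$, and $S$ only joins variables whose nodes differ in at most $R$ coordinates.

\emph{The low-rank factor.}
Fix any $j$. Write $\alpha^{\mathsf T}L\beta$ as a sum of $\rho$ products of two linear forms, and write each form as a sum of $q$ forms, one for each $j$-block. Then $\exp(\alpha^{\mathsf T}L\beta)$ is a polynomial in $\ell=2q\rho\le2W/q^2$ such local forms. Every monomial in these forms is $j$-split, and it vanishes in $\mathcal A$ if its degree exceeds $2W$. Hence, for \emph{every} $j$, this factor is a combination of at most
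\[\binom{2W+\ell}{\ell}=2^{O(W/q)}\]
$j$-split elements. The coefficients are explicit quotients of factorials.

\emph{The short-range factor.}
Introduce indeterminates $t_1,\dots,t_s$. Obtain $S(t)$ by multiplying each entry of $S$ by $\prod_j t_j$, taken over the coordinates $j$ in which its two nodes differ. A nonzero term of $E(t)=\exp(\alpha^{\mathsf T}S(t)\beta)$ uses at most $W$ entries. So $E(t)$ has degree at most $W$ in each $t_j$ and total degree at most $RW$. The factor we need is the sum of the at most $(W+1)^s$ coefficients $[t^a]E(t)$.

For each exponent vector $a$ of total degree at most $RW$, choose $j$ with $a_j\le RW/s=W/q^3$. Interpolate in all variables other than $t_j$ on the grid $\{0,\dots,W\}^{s-1}$. This writes $[t^a]E(t)$ as a combination of $(W+1)^{s-1}$ elements of the form
\[
[t_j^{a_j}]\exp\bigl(\alpha^{\mathsf T}(S'+t_jS'')\beta\bigr)
=\exp(\alpha^{\mathsf T}S'\beta)\cdot\frac{(\alpha^{\mathsf T}S''\beta)^{a_j}}{a_j!},
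\]
where $S'$ only joins variables in the same $j$-block. The first factor on the right is $j$-split. The second is a combination of at most $\binom{2W}{2a_j}=2^{O(W/q)}$ monomials of $\mathcal A$, each of them $j$-split. Their coefficients are permanents of order $a_j$ and can be computed with $2^{O(a_j)}$ operations.

\emph{Combining the factors.}
Multiply each of these terms by the expansion of the low-rank factor for the same $j$. This gives at most $(W+1)^{2s}2^{O(W/q)}$ split terms. Each block factor is a product of $W^{O(1)}$ elements in $2W/q$ variables, so it can be computed with $W^{O(1)}2^{O(W/q)}$ operations. The entries of $S$ and the coefficients of the linear forms have a common denominator $Q$ depending only on $q$. Multiplying each block factor by $Q^{2W}$ makes it integral. The bound on bit lengths follows from the same description.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
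Encode the values by $b$ bits, where $b$ is the least positive multiple of $m$ with $2^b\ge n$. Assign at most $\lceil k/m\rceil$ unknowns and at most $\lceil k/m\rceil$ constraints to each node.

For every occurrence of an unknown in a constraint, send its $b$ bits from the node of the unknown to the node of the constraint in two hops. Send $b/m$ of the bits through each intermediate node, as in the routing scheme of Valiant and Brebner~\cite{VB81}. Every ordered pair of nodes then needs at most $\mu=2\Delta\lceil k/m\rceil b/m$ one-bit wires. Add dummy wires to reach exactly $\mu$. We have
\[W\le2\Delta(k+m)(\log_2n+m).\]

Assign a bit to each wire end. Let $F_u\in\{0,1\}$ indicate that node $u$ is consistent. This means that it sends the correct bits of its unknowns, forwards bits correctly, puts zero on dummy wires, and receives values that satisfy its constraints. Monomials of $\mathcal A$ correspond to bit assignments. For $x\in[n]^k$, let $\Lambda_x$ be the linear functional on $\mathcal A$ that maps each monomial to the corresponding value of $\prod_uF_u$.

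The monomials of $\Omega$ are the assignments in which both ends of every wire agree. Exactly one of them transmits $x$ correctly. Therefore $\Lambda_x(\Omega)=\prod_eg_e(x)$.

On a $j$-split element, $\Lambda_x$ factors over the $j$-blocks. Each factor depends only on the at most $(m/q)\lceil k/m\rceil\le(k+m)/q$ unknowns in its block. Applying $\Lambda_x$ to Lemma~\ref{lem:wires} thus gives~\eqref{eq:split}. Each table has at most $n^{(k+m)/q}$ entries, and each entry is a sum of $2^{2W/q}$ terms. The total time is
\[f(k,m)\,n^{O(\Delta(k+m)/q)+\Delta+O(1)}.\]
Take $q$ to be the least power of two above $C\Delta/\eps$, for a sufficiently large absolute constant $C$. Then the exponent is at most $\eps(k+m)+\Delta+O(1)\le\eps k+m$.
\end{proof}

Summing~\eqref{eq:split} over $x$, one block at a time, gives the following.

\begin{cor}\label{cor:sparse}
The solutions of a $\Delta$-sparse system can be counted in time $f(k,m)\,n^{\eps k+m+1}$.
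\end{cor}

\section{Algorithm for \Implications}\label{sec:impl}

\begin{thm}\label{thm:impl}
There is $\delta>0$ such that \textsc{Weighted DAG Implications} can be solved in time $f(k)\,n^{O(\sqrt k/(\log k)^\delta)}$ for $k\ge2$.
\end{thm}

We first show that the gcd criterion of~\cite{KM20} tolerates heavy sets of descendants, provided that one layer of sinks is light.

\begin{lem}\label{lem:frob}
Let a weighted DAG have layers $V_1,\dots,V_\ell$, each with at least $\kappa$ vertices. Suppose that all vertices of $V_i$ have weight $w_i$ and that every edge leads to an earlier layer. Suppose also that $w(D(v))\le M$ for all $v$ and that $2Mw_1\le\kappa$. Then there is a closed set of weight $\kappa$ if and only if $\gcd(w_1,\dots,w_\ell)$ divides $\kappa$.
\end{lem}
\begin{proof}
Necessity is clear. We prove sufficiency by induction on $\ell$. For $\ell=1$, take any $\kappa/w_1$ vertices. For $\ell>1$, let $g=\gcd(w_1,\dots,w_{\ell-1})\le w_1$. If $g$ divides $\kappa$, delete $V_\ell$ and apply induction.

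Otherwise $g\ge2$. There is $0\le b<g$ with $bw_\ell\equiv\kappa\pmod g$. Choose $T\subseteq V_\ell$ of size $b$. Then $w(D(T))\equiv\kappa\pmod g$ and $w(D(T))\le gM\le\kappa/2$. Delete $V_\ell\cup D(T)$, divide all weights by $g$, and put
\[\kappa'=\frac{\kappa-w(D(T))}g\ge\frac\kappa{2g}.\]
Each remaining layer has at least $\kappa-w(D(T))\ge\kappa'$ vertices. Moreover $2(M/g)(w_1/g)\le\kappa/g^2\le\kappa'$, and the new weights have gcd $1$. Induction gives a closed set of new weight $\kappa'$. Its union with $D(T)$ is closed and has weight $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impl}]
By (K1) we may assume that $k$ is large. Put
\[\lambda=\lceil(\log k)^\delta\rceil,\qquad M=\lambda\sqrt k\le k,\qquad\theta=\frac{\sqrt k}{2\lambda^3}.\]
These numbers stay fixed while the current target $\kappa\le k$ decreases. A vertex is \emph{heavy} if its weight exceeds $\theta$.

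To \emph{take} $v$ is to delete $D(v)$ and subtract its weight from the target. We abandon a branch if the target becomes negative. To \emph{discard} $v$ is to delete all vertices from which $v$ is reachable. After either operation, any solution lifts to a solution of the previous instance. Conversely, a solution $X$ survives taking a vertex of $X$, as $X\setminus D(v)$, and it survives discarding a vertex outside $X$.

The \emph{class} of a vertex consists of its weight and the length of the longest path starting at it. An instance is \emph{clean} if every nonempty class has at least $2k$ vertices. To \emph{clean} an instance, we repeatedly pick a smaller nonempty class and branch: we either take one of its vertices or discard all of them. Once $w(D(v))\le k$ for all $v$, there are at most $k^2$ classes. Discarding does not change the class of a remaining vertex, and at most $k$ vertices are taken on any branch. So cleaning produces $f(k)$ instances, and every solution survives in one of them.

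Call a clean instance with $w(D(v))\le M$ for all $v$ \emph{easy} if it is empty, or $\kappa\le k/\lambda^2$, or some sink is not heavy. If $\kappa\le k/\lambda^2$, then (K1) solves it in time $f(k)n^{4\sqrt k/\lambda}$. If $\kappa>k/\lambda^2$ and some sink is not heavy, we use the classes as layers, ordered by path length and starting with the class of that sink. Since $2M\theta=k/\lambda^2$, Lemma~\ref{lem:frob} decides the instance.

The algorithm has four steps.

\emph{Step 1:} While some vertex has $w(D(v))>M$, branch: either take one such vertex or discard all of them. At most $\sqrt k/\lambda$ vertices are taken on any branch.

\emph{Step 2:} Clean the instance. If it is easy, solve it.

\emph{Step 3:} Otherwise, branch over all sets of at most $\sqrt k/\lambda$ vertices and take them. Clean again. If the instance is easy, solve it.

\emph{Step 4:} Otherwise, search for a solution $D(\{v_1,\dots,v_t\})$ with $t\le3\lambda^3\sqrt k$ in which each $D(v_i)$ meets at most $\Delta=12\lambda^{12}$ of the sets $D(v_j)$.

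\begin{claim}
If an instance entering Step~3 has a solution, then one of its branches is an easy instance with a solution, or has a solution of the form sought in Step~4.
\end{claim}
\begin{proof}
The instance is clean and nonempty, and all its sinks are heavy. Fix a class of sinks, of weight $w_1\le M$. Choose a solution $X$ with as few non-sinks as possible. Let $T$ be the set of vertices of $X$ with no in-neighbor in $X$, so that $X=D(T)$.

Suppose that $T$ contains at least $w_1$ non-sinks. By the pigeonhole principle applied to prefix sums, a nonempty subset of them has weight $cw_1$ for an integer $c\le k$. Replace this subset by $c$ unused sinks from the fixed class. These exist because the class has at least $2k$ vertices. The result is a solution with fewer non-sinks, a contradiction. As $X$ has at most $k/\theta$ sinks, we get
\[|T|\le M+k/\theta\le3\lambda^3\sqrt k.\]

Each $D(v)$ contains at most $M/\theta=2\lambda^4$ heavy vertices. Hence at most $\sqrt k/\lambda$ heavy vertices are reachable from more than $6\lambda^8$ members of $T$. Consider the branch that takes exactly these vertices and then preserves $X$ during cleaning.

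The vertices removed from $X$ form a closed set. So the remainder of $X$ is $D(T')$ in the new graph, where $T'$ is the remainder of $T$. If the new instance is not easy, all its sinks are heavy, and each is reachable from at most $6\lambda^8$ members of $T'$. In a DAG, two sets of descendants meet if and only if they share a sink. So each $D(v)$ with $v\in T'$ meets at most $2\lambda^4\cdot6\lambda^8=\Delta$ of these sets.
\end{proof}

To implement Step~4, use color coding to color the sinks with $k$ colors so that the sinks of the solution receive distinct colors. Guess $t$ and color sets $\Gamma_1,\dots,\Gamma_t$, each meeting at most $\Delta$ of the sets $\Gamma_j$. Also guess nonnegative integers $a_1,\dots,a_t$ with sum $\kappa$. There are $f(k)\log n$ choices in total. For each $i$, impose one constraint on the unknown vertices $v_1,\dots,v_t$. It requires that all sinks in $D(v_i)$ have colors in $\Gamma_i$, and that
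\[w\Bigl(D(v_i)\setminus\bigcup_{j<i,\ \Gamma_j\cap\Gamma_i\ne\emptyset}D(v_j)\Bigr)=a_i .\]
If all constraints hold, then disjoint color sets force disjoint sets of descendants. So $D(\{v_1,\dots,v_t\})$ has weight $\sum_ia_i=\kappa$. Conversely, a solution of the sought form satisfies the constraints when $\Gamma_i$ is the set of colors of the sinks in $D(v_i)$ and the $a_i$ are chosen accordingly.

This system is $(\Delta+1)$-sparse. Corollary~\ref{cor:sparse} with $\eps=\lambda^{-4}$ solves it in time $f(k)n^{3\sqrt k/\lambda+m+O(1)}$, including the construction of the tables. Here $m\le2^{\lambda^{O(1)}}\le k^{1/4}$ if $\delta$ is small enough.

Steps~1 to~3 create $f(k)n^{2\sqrt k/\lambda+O(1)}$ branches. The total exponent is therefore at most $6\sqrt k/\lambda+k^{1/4}+O(1)$.
\end{proof}

\section{Algorithms for $\NAND$-representing $\F$: Reduction to HyperClique}\label{sec:clique}

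Both reductions in this section rest on the following lemma. In the applications, $I\in\mathcal U_j$ means that the entries of a solution at the positions $I$ determine its entry at position $j$.

\begin{lem}\label{lem:sparsify}
For every $r\ge1$ and $0<\eps\le1/4$ there is $\Delta\le\eps^{-O_r(1)}$ with the following property. Let $\mathcal U_1,\dots,\mathcal U_k$ be upward closed families of subsets of $[k]$. In time $f(k)$ we can find sets $A_0\subseteq A\subseteq[k]$ with $|A|\le3\eps k$, and sets $V_j\subseteq[k]\setminus A$ for $j\notin A$, such that:
\begin{itemize}
\item[(P1)] each $V_j$ has at most $\Delta$ elements, and each element lies in at most $\Delta$ of the sets $V_j$;
\item[(P2)] if $j\notin A$, $|I|\le r$ and $A_0\cup I\in\mathcal U_j$, then $A_0\cup\bigl(I\cap(A\cup V_j)\bigr)\in\mathcal U_j$.
\end{itemize}
\end{lem}
\begin{proof}
We build $A_0$ greedily, starting from the empty set. A \emph{generator} of $j$ is an inclusion-minimal member of $\{I:A_0\cup I\in\mathcal U_j\}$. Let $N_i(j)$ be the number of generators of size $i$, and let $Y_i(j)$ be their union.

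When $A_0$ grows, the family $\{I:A_0\cup I\in\mathcal U_j\}$ grows. If its smallest new member has size $l$, then $N_0(j),\dots,N_{l-1}(j)$ are unchanged and $N_l(j)$ increases. Hence the vector $(N_0(j),\dots,N_{i-1}(j))$ never decreases lexicographically. It increases strictly when we add an element $u\in Y_i(j)$. Indeed, if $I\ni u$ is a generator of size $i$, then $I\setminus\{u\}$ is a new member.

Define $M_1=2$, $C_i=\lceil r^2M_i/\eps^2\rceil$ and $M_{i+1}=M_i(C_i^i+1)$. Call $j$ \emph{$i$-rich} if $i$ is the least index in $[r]$ with $|Y_i(j)|>C_i$. For an $i$-rich $j$ we have $N_0(j)\le1$ and $N_l(j)\le C_l^l$ for $1\le l<i$. So the above vector lies in a fixed set of size $M_i$.

Suppose that for some $i$ more than $\eps k/r$ indices are $i$-rich. By averaging, some element lies in $Y_i(j)$ for at least $\eps C_i/r$ of them. Add this element to $A_0$, charge the step to these indices, and repeat. For fixed $i$, each index is charged at most $M_i$ times. The number of steps for this $i$ is thus at most $kM_ir/(\eps C_i)\le\eps k/r$. So the process ends with $|A_0|\le\eps k$ and with at most $\eps k$ rich indices.

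For each index $j$ that is not rich, $V_j'=\bigcup_{i\le r}Y_i(j)$ has at most $C=\sum_{i\le r}C_i$ elements. At most $\eps k$ elements lie in more than $C/\eps$ of these sets. Let $A$ consist of these elements, the rich indices and $A_0$. Put $V_j=V'_j\setminus A$ and $\Delta=\lceil C/\eps\rceil$. This gives (P1). In (P2), the set $I$ contains a generator of $j$ of size at most $r$, and this generator lies in $V'_j\subseteq A\cup V_j$.
\end{proof}

\subsection{Arbitrary families}\label{sec:general}

\begin{thm}\label{thm:general}
Let $d\ge2$, and suppose that $\F$ does not represent $\NAND_{d+1}$. There is $a=a(r)$ such that $\gamma(\SAT(\F))\le3\eps+\eps^{-a}\gamma_d$ for all $0<\eps\le1/4$.
\end{thm}
\begin{proof}
We may assume $k\ge4d$. For a set $Y$ of variables that violates $\phi$, let $\nu_l(Y)$ be the $l$-th argument of the first constraint it violates. Every satisfying superset of $Y$ contains some $\nu_l(Y)\notin Y$.

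A \emph{pattern} $\pi$ labels each $I\subseteq[k]$ either by ``ok'' or by a pair $(l,j)$ with $l\in[r]$ and $j\in[k]\setminus I$. A set $Z\subseteq[k]$ is \emph{$\pi$-closed} if $I\subseteq Z$ and $\pi(I)=(l,j)$ imply $j\in Z$. Such a set is labeled ok. Let $\cl(I)$ be the least $\pi$-closed superset of $I$. A tuple $y$ of variables indexed by a $\pi$-closed set $Z$ is \emph{valid} if its entries are distinct and the following hold for all $I\subseteq Z$:
\begin{itemize}
\item if $\pi(I)$ is ok, then $y_I$ satisfies $\phi$;
\item if $\pi(I)=(l,j)$, then $y_I$ violates $\phi$ and $\nu_l(y_I)=y_j$.
\end{itemize}
Every weight-$k$ solution, listed in any order, is valid on $[k]$ for some pattern. Validity is inherited by $\pi$-closed subsets. A tuple indexed by $I$ has at most one valid extension to $\cl(I)$, and we can find it in time $f(k)n^{O(1)}$ by following the labels.

We try all $f(k)$ patterns. For each, apply Lemma~\ref{lem:sparsify} to $\mathcal U_j=\{I:j\in\cl(I)\}$. Let $G$ be the graph on $[k]\setminus A$ that joins each $j$ to the other elements of $V_j$. Its maximum degree is at most $2\Delta$.

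Call $J\subseteq[k]$ \emph{tested} if $|J|\le r+1$ and $G[J\setminus A]$ has at most $d$ components. A $k$-tuple $x$ of variables \emph{passes the test $J$} if $x_{A_0\cup J}$ has a valid extension to $\cl(A_0\cup J)$ that agrees with $x$ at all positions of $A$ where it is defined. This depends only on $x_{A\cup J}$. A valid $k$-tuple passes all tests. Conversely, suppose that $x$ passes all tests. Its entries are distinct, because all pairs are tested.

\begin{claim}\label{cl:valid}
If $J$ is tested and $|J|\le r$, then $x$ is valid on $\cl(A_0\cup J)$.
\end{claim}
\begin{proof}
Let $y$ be the extension given by the test $J$, and let $j\in\cl(A_0\cup J)$. We show that $y_j=x_j$. For $j\in A$ this is part of the test. Otherwise put $I=J\cap(A\cup V_j)$. By (P2), $j\in\cl(A_0\cup I)$. The set $I\cup\{j\}$ is tested, since its part outside $A$ is connected through $j$. That test gives a valid extension of $x_{A_0\cup I}$ to $\cl(A_0\cup I)$ whose entry at $j$ is $x_j$. The restriction of $y$ is a valid extension as well. By uniqueness, $y_j=x_j$.
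\end{proof}

\begin{claim}
The set $x_{[k]}$ satisfies $\phi$.
\end{claim}
\begin{proof}
Suppose that it violates a constraint $C$. Let $P$ be the set of positions $i$ such that $x_i$ occurs in $C$, so $|P|\le r$. For $J\subseteq P$ put $c(J)=P\cap\cl(A_0\cup J)$. By Claim~\ref{cl:valid}, $x_{c(J)}$ satisfies $C$ whenever $J$ is tested.

Let $P_0=c(P\cap A)$, and let $Q$ be any union of components of $G[P\setminus P_0]$. We claim that
\begin{equation}\label{eq:components}
c\bigl((P\cap A)\cup Q\bigr)=P_0\cup Q .
\end{equation}
The right side is contained in the left. Suppose that $j$ lies in the left side only. Then $j\notin A$, and $j$ belongs to a component outside $Q$, so $V_j\cap Q=\emptyset$. By (P2), $j\in\cl(A_0\cup(P\cap A))$. Hence $j\in P_0$, a contradiction.

By~\eqref{eq:components}, $x_{P_0\cup Q}$ satisfies $C$ whenever $Q$ consists of at most $d$ components. It violates $C$ when $Q$ consists of all components. So an inclusion-minimal violating collection of components has at least $d+1$ members. Choose $d+1$ of them, and identify the variables within each. Set the variables of the other members and of $P_0$ to one, and set all remaining variables of $C$ to zero. By minimality, this restriction of $C$ is $\NAND_{d+1}$, a contradiction.
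\end{proof}

It remains to search for a tuple that passes all tests. Guess $x_A$, which has at most $n^{3\eps k}$ possibilities. For $i\notin A$, let $B_i$ be the ball of radius $r$ around $i$ in $G$. Its size is at most $(2\Delta)^{r+1}\le\eps^{-a}$ for a suitable $a=a(r)$. Introduce one unknown for each $i\notin A$, whose values are the tuples indexed by $B_i$.

Agreement on overlaps of balls is a binary constraint. For every tested $J$, the set $J\setminus A$ is covered by $d$ balls, so its test is a constraint of arity at most $d$. We obtain a clique instance in a $d$-uniform hypergraph with at most $kn^{\eps^{-a}}$ vertices and clique size between $d$ and $k$. It can be built in time $f(k)n^{O(1)}$ for fixed $\eps$. The bound on the rate follows.
\end{proof}

\subsection{Clausal families}

The preceding reduction copies each position into several balls, which costs a constant factor in the rate. For clausal families, Theorem~\ref{thm:split} lets us avoid the copies.

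\begin{thm}\label{thm:clausal}
Fix $d,r\ge1$. Counting the weight-$k$ solutions of CNF formulas with at most $r$ literals per clause, at most $d$ of them negative, has rate at most $\gamma_d^\#$.
\end{thm}
\begin{proof}
\emph{Step 1: From clauses to equations.}
For a set $P$ of at most $d$ variables, let $\mathcal Q_P$ be the family of positive parts of the clauses whose negative part is $P$. A set $X$ is satisfying if and only if it hits every member of $\mathcal Q_P$ for every such $P\subseteq X$.

A bounded search tree lists the at most $r^k$ minimal hitting sets of $\mathcal Q_P$ of size at most $k$. List the elements of their union as $\kappa_1(P),\dots,\kappa_L(P)$, where $L=kr^k$, padding with a dummy symbol that equals no variable. For $|X|=k$, whether $X$ hits $\mathcal Q_P$ depends only on which $\kappa_l(P)$ lie in $X$. Its indicator therefore has a multilinear expansion
\[\sum_{T\subseteq[L]}c_T(P)\prod_{l\in T}[\kappa_l(P)\in X]\]
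with integer coefficients $|c_T(P)|\le2^L$. All these data can be computed in time $f(k)n^{O(1)}$. The number of solutions, multiplied by $k!$, equals
\[
\sum_{x\in[n]^k}\ \prod_{i<j}\bigl(1-[x_i=x_j]\bigr)
\prod_{\substack{I\subseteq[k]\\|I|\le d}}\ \sum_{T\subseteq[L]}c_T(x_I)\prod_{l\in T}\sum_{j\in[k]}[\kappa_l(x_I)=x_j].
\]
Put $\kappa_0(\{v\})=v$. Expand the products, and split each $c_T$ according to its value. This yields an integer combination of $f(k)$ numbers, each counting the solutions of a system of the following kind. It has constraints of arity at most $d$, together with a set $E$ of \emph{equations} $\kappa_l(x_I)=x_j$ with $|I|\le d$. We denote such an equation by $(I,l,j)$.

\emph{Step 2: Making the equations sparse.}
Let $\mathcal U_j$ be the upward closure of the sets $I$ that occur in an equation $(I,l,j)\in E$. Apply Lemma~\ref{lem:sparsify} with $d$ in place of $r$ and with $\eps\le\min\{1/4,1/d\}$. Sum over the at most $n^{3\eps k}$ values of $x_A$. An equation with $j\in A$ now has arity at most $d$.

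For $j\notin A$, call an equation $(I,l,j)$ \emph{local} if $I\subseteq A\cup V_j$. Consider a nonlocal equation $(I,l,j)$. By (P2), there is a local equation $(I',l',j)\in E$ with $I'\subseteq A\cup I$. Since we keep all local equations, we may replace the nonlocal one by
\[\kappa_l(x_I)=\kappa_{l'}(x_{I'}).\]
This constraint involves only the at most $d$ unknowns in $I\setminus A$.

The local equations for a fixed $j$ combine into one constraint on $V_j\cup\{j\}$. By (P1), these constraints form a $(\Delta+1)$-sparse system. All other constraints have arity at most $d$, and the set of solutions is unchanged.

\emph{Step 3: Removing the sparse system.}
Apply Theorem~\ref{thm:split} to the sparse system, and multiply~\eqref{eq:split} by the indicator of the other constraints. We obtain at most $f(k)n^{\eps k+m}$ terms. In each term, treat every block as a single unknown with at most $N=n^{(k+m)/q}$ values. The term is then a count over $q\ge d$ unknowns, with constraints of arity at most $d$ and an integer weight on each value.

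For $d=1$, this count is a product of $q$ sums. The rate is then at most $5\eps$, which proves the theorem in this case.

Let $d\ge2$ and $\gamma>\gamma_d^\#$. Choose $c\ge d+1$ such that $t$-cliques in $d$-uniform hypergraphs on $N'$ vertices can be counted in time $f(t)N'^{\,\gamma t+c}$. Split each weight by sign and binary digit. This turns a term into $f(k)(\log n)^{O(q)}$ unweighted $q$-clique instances with at most $qN$ vertices. Each can be built and solved in time
\[f(k)N^{\gamma q+c}\le f(k)\,n^{(\gamma+c\eps)(k+m)}.\]
Altogether the rate is at most $\gamma+(c+4)\eps$. Since $c$ does not depend on $\eps$, we may let $\eps\to0$ and then $\gamma\to\gamma_d^\#$.
\end{proof}

\section{Hardness Results}

\begin{lem}\label{lem:hard}
If $\F$ represents $\NAND_d$ with $d\ge2$, then $\gamma(\SAT(\F))\ge\gamma_d$ and $\gamma(\#\SAT(\F))\ge\gamma_d^\#$.
\end{lem}
\begin{proof}
The first inequality is immediate from (K3). That reduction has one variable per vertex and one $\NAND_d$ constraint per non-edge. Its only further variables simulate the constants $0$ and $1$. The gadgets of~\cite[Section~6]{KM20} force each of them to a single fixed value in every solution of the prescribed weight. So solutions and cliques are in bijection, which gives the second inequality.
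\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part follows from Theorem~\ref{thm:impl} and (K2).

In the second part, the lower bound is Lemma~\ref{lem:hard}. For the upper bound, apply Theorem~\ref{thm:general} and put $\delta_\F=1/(a+1)$. If $\gamma_d=0$, let $\eps\to0$. If $0<\gamma_d^{\delta_\F}\le1/4$, take $\eps=\gamma_d^{\delta_\F}$, which gives rate at most $4\eps$. Otherwise the claimed bound exceeds $1$ and follows from exhaustive search.

The third part follows from Theorem~\ref{thm:clausal} and, for $d\ge2$, from Lemma~\ref{lem:hard}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALPPW26} J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
\bibitem{AW17} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. In \emph{Proc.\ STOC}, 2017.
\bibitem{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J.\ ACM}, 42(4), 1995.
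\bibitem{Anthropic26} Anthropic. Manuscript on a subexponential-time algorithm for 3-SAT, 2026.
\bibitem{BM14} A.~A.~Bulatov and D.~Marx. Constraint satisfaction parameterized by solution size. \emph{SIAM J.\ Comput.}, 43(2), 2014.
\bibitem{CIMY26} T.~M.~Chan, R.~Itakura, Z.~Ma, and Y.~Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.
\bibitem{Fischer26} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{FKRS26} T.~Fritsch, M.~K\"unnemann, M.~Redzic, and J.~Stie\ss. When does sparsity help for $k$-independent set in hypergraphs and other Boolean CSPs? arXiv:2605.10778, 2026.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J.\ Comput.\ Syst.\ Sci.}, 63(4), 2001.
\bibitem{AMN26} A.~Jabal Ameli, N.~Mohrin, and J.~Nederlof. Counting 6-cliques in $O(n^{5.97})$ time and $O(\log n)$ space. arXiv:2611.24750, 2026.
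\bibitem{KKN26} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
\bibitem{KPSXZ26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
\bibitem{KM20} M.~K\"unnemann and D.~Marx. Finding small satisfying assignments faster than brute force: A fine-grained perspective into Boolean constraint satisfaction. In \emph{Proc.\ CCC}, 2020. Numbering follows arXiv:2005.11541.
\bibitem{Marx05} D.~Marx. Parameterized complexity of constraint satisfaction problems. \emph{Comput.\ Complexity}, 14(2), 2005.
\bibitem{OpenAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
\bibitem{VB81} L.~G.~Valiant and G.~J.~Brebner. Universal schemes for parallel communication. In \emph{Proc.\ STOC}, 1981.
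\end{thebibliography}

\end{document}
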